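\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\powerset}{\mathsf{P}}
\newcommand{\lang}{\mathrm{L}}
\newcommand{\dL}{\mathtt{L}}
\newcommand{\dR}{\mathtt{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqdef}{\stackrel{\text{def}}=}

\title{A Short Proof that Measures of Regular Sets\\ of Infinite Trees Are Computable}
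\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Niwiński, Parys, and Skrzypczak proved that the probability with which a parity automaton accepts a random infinite tree is algebraic and can be computed.
We give a short proof of their theorem.
The probability is read off from a solution of one system of quadratic equations.
This solution is singled out by alternately maximising and minimising a linear function, once for each priority.
The algorithm runs in doubly exponential time.
\end{abstract}

\section{Introduction}

By Rabin's theorem~\cite{Rab69}, sentences of monadic second-order logic over the infinite binary tree can be translated into finite automata, and so one can decide whether a sentence has a model.
If the labels of the tree are drawn independently and uniformly, that is, according to the \emph{coin-flipping measure}, one can also ask how likely it is that the result is a model.

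\begin{problem}
Determine the probability that a given parity automaton accepts a random infinite tree.
\end{problem}

For $\omega$-words, such questions reduce to the analysis of finite Markov chains~\cite{CY95}.
Trees are harder.
Regular sets of trees may be non-Borel, and their measurability is a theorem of Gogacz et al.~\cite{GMMS17}.
Algorithms were first found for restricted classes: deterministic automata by Chen et al.~\cite{CDK12}, game automata by Michalewski and Mio~\cite{MM15}, safety automata by Przybyłko and Skrzypczak~\cite{PS20}, and weak alternating automata by Niwiński et al.~\cite{NPS20}.
The general case was settled by Niwiński, Parys, and Skrzypczak.

\begin{theorem}[\cite{NPS23}]\label{thm:main}
For every nondeterministic parity tree automaton $\CA$, the coin-flipping measure of its language is an algebraic number, and this number can be computed from~$\CA$.
\end{theorem}

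We give a simpler proof of this theorem.
Like the original, it covers alternating automata, and it extends to other sources of random trees.

\begin{corollary}[\cite{NPS23}]\label{cor:branching}
Theorem~\ref{thm:main} also holds for the measure induced by a stochastic branching process with rational probabilities, given as a part of the input.
\end{corollary}

In all these cases the number can be computed, and compared with a given algebraic number, in doubly exponential time.
The bounds stated in~\cite{NPS23} are triply exponential time for the computation and doubly exponential space for the comparison.
The gain comes from using a quantifier elimination procedure that exploits a small number of alternations.

Acceptance by a parity automaton is described by nested least and greatest fixed points, and the difficulty is to transfer this description to probability distributions.
The proof in~\cite{NPS23}, the only earlier one known to us, does so by following the iterative computation of the fixed points.
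This requires a new unary $\mu$-calculus with a type system, a translation into that calculus, an order on distributions, and an analysis of transfinite limits in measure.

Here no iteration is carried out on distributions.
We use instead that a least fixed point lies below every other fixed point.
The candidates are solutions of a finite system of equations, and each of them is realised by an actual random labelling of the tree, provided that the labelling may use randomness of its own.
A candidate can then be compared with the least fixed point on each sample separately, and one expected value tells whether they coincide.

Several ingredients are borrowed.
From~\cite{NPS23} we keep the plan of going from the fixed-point expression to Tarski's theory of reals, the local rule $\Delta$ with its action on distributions, and the observation that this rule leaves the outer variables unchanged when they are fixed points.
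The random labellings are the \emph{invariant recursive tree processes} of Aldous and Bandyopadhyay~\cite{AB05}; for finite-state rules they were studied by Johnson, Podder, and Skerman~\cite{JPS20} as \emph{random state trees}.
Our measurability lemma is a version of the exhaustion argument of Lusin and Sierpiński~\cite{LS18}, which also underlies~\cite{GMMS17,NPS23}.
The new step is Proposition~\ref{prop:step}.
It replaces the unary $\mu$-calculus (Sections~5--9 of the full version of~\cite{NPS23}), the order on distributions, and the analysis of limits.

\section{Basic concepts}

\subsection*{Trees and automata}

The \emph{nodes} are the words in $\{\dL,\dR\}^*$, the \emph{root} is the empty word $\eps$, and the \emph{depth} of a node is its length.
A \emph{tree} over a finite set labels every node with an element of that set.
We write $t.v$ for the subtree $w\mapsto t(vw)$, and we identify a tuple of trees with a tree of tuples.

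Fix a nondeterministic parity automaton $\CA=\langle\Sigma,Q,q_I,\gamma,\Omega\rangle$ with alphabet $\Sigma$, states $Q$, initial state $q_I$, transitions $\gamma\subseteq Q\times\Sigma\times Q\times Q$, and priorities $\Omega\colon Q\to\{0,\dots,d-1\}$.
Its language $\lang(\CA)$ contains a tree $t$ over $\Sigma$ if there is a tree $\rho$ over $Q$ such that $\rho(\eps)=q_I$, all tuples $(\rho(v),t(v),\rho(v\dL),\rho(v\dR))$ lie in $\gamma$, and on every branch of $\rho$ the largest priority seen infinitely often is even.

\subsection*{Orders and fixed points}

A monotone map $f$ on a complete lattice has a least fixed point $\mu z.\,f(z)$.
It lies below every $z$ with $f(z)\le z$ (the Knaster--Tarski theorem), and it is reached by iterating $f$ transfinitely from the least element.
The greatest fixed point $\nu z.\,f(z)$ has the dual properties.
Our lattice consists of the trees over the powerset $\powerset(Q)$, ordered by inclusion at every node.
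We call them \emph{markings}.

\subsection*{Measures}

Spaces of trees carry the product topology and its Borel $\sigma$-algebra.
A \emph{random tree} is a measurable map from a probability space to a space of trees.
All probability spaces are taken to be complete.
The coin-flipping measure is the completed law of a random tree over $\Sigma$ with independent uniform labels.
We abbreviate ``almost surely'' to ``a.s.''

\section{Fixed-point approach}

For a tuple of markings $x=(x_0,\dots,x_{d-1})$ write $x_{\ge i}=(x_i,\dots,x_{d-1})$ and $x_{>i}=x_{\ge i+1}$.
The tuple $x_{\ge d}$ is empty.
Given also a tree $t$ over $\Sigma$, define a marking $F_0(t;x)$ by
\[
F_0(t;x)(v)\eqdef\big\{q\mid\exists(q,t(v),p,p')\in\gamma.\ p\in x_{\Omega(p)}(v\dL)\land p'\in x_{\Omega(p')}(v\dR)\big\}.
\]
Then bind the variables one at a time: for $0\le i<d$ let
\[
F_{i+1}(t;x_{>i})\eqdef
\begin{cases}
\mu z.\,F_i(t;z,x_{>i})&\text{for odd $i$,}\\
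\nu z.\,F_i(t;z,x_{>i})&\text{for even $i$.}
\end{cases}
\]
Each $F_i$ is monotone in the markings, so these fixed points exist.
The only result that we need from automata theory is the classical fixed-point description of acceptance.

\begin{fact}[\cite{Niw88,EJ91}, see {\cite[Proposition~7.3.5]{AN01}}]\label{fact:accept}
A tree $t$ belongs to $\lang(\CA)$ if and only if $q_I\in F_d(t)(\eps)$.
\end{fact}

We also use two elementary properties of the maps $F_i$.

\begin{lemma}\label{lem:basic}
For all trees $t$ and tuples of markings $x$ the following hold.
\begin{enumerate}
\item[(a)] $F_i(t;x_{\ge i}).v=F_i(t.v;x_{\ge i}.v)$ for every node $v$ and every $i\le d$.
\item[(b)] If $i<d$ and $y=F_{i+1}(t;x_{>i})$, then $y=F_j(t;y,\dots,y,x_{>i})$ for every $j\le i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is clear for $i=0$.
If it holds for $i$, then the maps $f=F_i(t;\cdot,x_{>i})$ and $g=F_i(t.v;\cdot,x_{>i}.v)$ satisfy $f(z).v=g(z.v)$.
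The operation $z\mapsto z.v$ preserves all unions and intersections, so it sends each stage of the transfinite iteration of $f$ to the same stage for~$g$.
This gives the claim for $i+1$.%
\footnote{Fact~\ref{fact:accept} is often phrased in the lattice of functions $\tau$ from all trees to $\powerset(Q)$. The same argument, applied to the operation $\tau\mapsto(v\mapsto\tau(t.v))$, turns that form into ours.}

(b) Use downward induction, starting from the hypothesis.
If $y=F_{j+1}(t;y,\dots,y,x_{>i})$, then by definition $y$ is a fixed point of $z\mapsto F_j(t;z,y,\dots,y,x_{>i})$.
\end{proof}

\subsection*{Overview of the proof}

Section~\ref{sec:meas} checks that the maps $F_i$ can be applied to random arguments.
Section~\ref{sec:dist} describes the distribution of $F_d(t)(\eps)$ by quadratic equations and $d$ rounds of optimisation.
Section~\ref{sec:tarski} writes this description as a first-order formula over the reals, which proves Theorem~\ref{thm:main}.
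Section~\ref{sec:branching} derives Corollary~\ref{cor:branching}.

\section{Measurability}\label{sec:meas}

\begin{lemma}\label{lem:meas}
If $(t,x_{\ge i})$ is random, with any law, then $F_i(t;x_{\ge i})$ is measurable.
\end{lemma}

\begin{proof}
We use induction on $i$.
The map $F_0$ is continuous.
For the step from $i$ to $i+1$ assume that $i$ is odd; the even case is dual.
At every sample point let $f=F_i(t;\cdot,x_{>i})$, and let $y$ be the least fixed point of $f$.

Let $Z$ be the family of measurable random markings $z$ such that $z\le y$ at every sample point.
It contains the empty marking and is closed under countable unions.
It is also closed under $f$, by the induction hypothesis and because $f(z)\le f(y)=y$.
Enumerate all pairs of a node and a state as $(v_k,q_k)_{k\ge1}$, and give $z\in Z$ the weight $\sum_k2^{-k}\,\prob\big(q_k\in z(v_k)\big)$.
Some $z\in Z$ has maximal weight: take the union of a sequence whose weights tend to the supremum.
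Since $z\cup f(z)\in Z$ cannot be heavier, $f(z)\le z$ a.s.
Hence $y\le z$ a.s.\ by the Knaster--Tarski theorem.
Thus $y=z$ a.s., and $y$ is measurable by completeness.
\end{proof}

In particular, take as the probability space the set of all arguments of $F_i$, with the completion of any given law.
The lemma shows that $F_i$ equals a Borel map almost everywhere for this law.
Consequently, the law of the argument determines the joint law of the argument and the value, and applying $F_i$ preserves independence.

\section{Distributions}\label{sec:dist}

\subsection{Recursive tree processes}

Call a pair $(t,x)$ \emph{consistent} if
\begin{equation}\label{eq:consistent}
x_j=F_0(t;x_j,\dots,x_j,x_{>j})\qquad\text{for all }j<d.
\end{equation}
View $x$ as a tree over the finite set $\CR\eqdef\powerset(Q)^d$.
Then consistency says that $x(v)=\Delta_{t(v)}\big(x(v\dL),x(v\dR)\big)$ at every node $v$, where $\Delta_a\colon\CR^2\to\CR$ is given by
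\[
\Delta_a(s,s')_j\eqdef\big\{q\mid\exists(q,a,p,p')\in\gamma.\ p\in s_{\max(j,\Omega(p))}\land p'\in s'_{\max(j,\Omega(p'))}\big\}.
\]
This rule is \emph{triangular}: the coordinates $\ge j$ of the result depend only on $a$ and on the coordinates $\ge j$ of $s$ and $s'$.
A probability distribution $\alpha$ on $\CR$ is \emph{stationary} if
\begin{equation}\label{eq:stationary}
\alpha(r)=\frac1{|\Sigma|}\sum_{a,s,s'\,:\,\Delta_a(s,s')=r}\alpha(s)\,\alpha(s')\qquad\text{for all }r\in\CR.
\end{equation}

\begin{definition}\label{def:process}
A \emph{process} is a random pair $X=(t,x)$ such that
\begin{itemize}
\item $X$ is a.s.\ consistent;
\item $t(\eps)$, $X.\dL$, and $X.\dR$ are independent, $t(\eps)$ is uniform in $\Sigma$, and both $X.\dL$ and $X.\dR$ have the same law as $X$.
\end{itemize}
Its \emph{root distribution} $\widehat X$ is the law of $x(\eps)$.
\end{definition}

We do not require $x$ to be a function of $t$, and this freedom is essential.
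For instance, every distribution is stationary for the rule $x(v)=x(v\dL)$.
To realise it, one ignores $t$ and draws an independent value for each maximal left-going path.
The next lemma is standard, see~\cite[Lemma~6]{AB05} and~\cite{JPS20}; we include the proof.

\begin{lemma}\label{lem:process}
The root distributions of processes are exactly the stationary distributions.
In every process $(t,x)$, the tree $t$ has the coin-flipping law, and for each $j\le d$ the law of $(t,x_{\ge j})$ is determined by the law of $x_{\ge j}(\eps)$.
\end{lemma}

\begin{proof}
For a distribution $\alpha$ on $\CR$, consider the following experiment $E_n(\alpha)$.
Draw independently a uniform letter at each node of depth $<n$ and a value with law $\alpha$ at each node of depth $n$.
Then compute the values at smaller depths by the rule $\Delta$.

Let $X$ be a process.
Applying Definition~\ref{def:process} repeatedly, we see that its letters at depths $<n$ and its values at depths $\le n$ are jointly distributed as in $E_n(\widehat X)$.
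For $n=1$ this shows that $\widehat X$ is stationary.
The second sentence of the lemma follows as well, because $\Delta$ is triangular and the law of a random tree is determined by its restrictions to finite depths.

Conversely, let $\alpha$ be stationary.
In $E_{n+1}(\alpha)$ the values at depth $n$ have law $\alpha$, and they are independent of each other and of the letters at smaller depths.
So $E_{n+1}(\alpha)$ restricts to $E_n(\alpha)$, and Kolmogorov's extension theorem gives a random pair $X$ that extends all these experiments.
It is a.s.\ consistent.
In $E_{n+1}(\alpha)$ the root letter and the two subtrees are independent, and each subtree is distributed as $E_n(\alpha)$.
As $n$ is arbitrary, $X$ is a process, and $\widehat X=\alpha$.
\end{proof}

\subsection{Selecting the right distribution}

For $0\le i\le d$, call a process $(t,x)$ \emph{$i$-correct} if a.s.
\[
x_j=F_i(t;x_{\ge i})\qquad\text{for all }j<i.
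\]
Let $C_i$ be the set of root distributions of $i$-correct processes.
Every process is $0$-correct, so $C_0$ is the set of stationary distributions.
At the other end, all markings of a $d$-correct process equal $F_d(t)$.

To pass from $C_i$ to $C_{i+1}$, for $i<d$, we define a set of candidates and a linear cost:
\[
K_i\eqdef\{\alpha\in C_i\mid\alpha(r)=0\text{ whenever }r_0\ne r_i\},
\qquad
c_i(\alpha)\eqdef(-1)^{i+1}\sum_{r\in\CR}\alpha(r)\,|r_i|.
\]
Write $\alpha\sim_i\beta$ if $\alpha$ and $\beta$ induce the same distribution of the tuple $r_{>i}$.
For $i=d-1$ this always holds.

\begin{proposition}\label{prop:step}
For $0\le i<d$ we have
\[
C_{i+1}=\big\{\alpha\in K_i\mid c_i(\alpha)\le c_i(\beta)\text{ for all }\beta\in K_i\text{ with }\beta\sim_i\alpha\big\}.
\]
\end{proposition}

\begin{proof}
Given a process $X=(t,x)$, overwrite the markings $x_0,\dots,x_i$ as follows:
\[
X^*\eqdef(t,y,\dots,y,x_{>i}),\qquad\text{where }y=F_{i+1}(t;x_{>i}).
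\]
This is measurable by Lemma~\ref{lem:meas}.
Note that $X$ is $(i+1)$-correct if and only if $X=X^*$ a.s.
We make three observations.

\medskip\noindent
(1) \emph{$X^*$ is a process, $\widehat{X^*}\in K_i$, and $\widehat{X^*}\sim_i\widehat X$.}

The equations~\eqref{eq:consistent} with $j>i$ involve only $t$ and $x_{>i}$, which are unchanged.
Those with $j\le i$ become $y=F_0(t;y,\dots,y,x_{>i})$, which holds by Lemma~\ref{lem:basic}(b).
Lemma~\ref{lem:basic}(a) gives $X^*.\dL=(X.\dL)^*$ and $X^*.\dR=(X.\dR)^*$, so $X^*$ inherits the second condition of Definition~\ref{def:process} from $X$.
Finally, $X^*$ is $i$-correct because $y=F_i(t;y,x_{>i})$, and its markings number $0$ and $i$ are equal.

\medskip\noindent
(2) \emph{If $X$ and $Y$ are processes with $\widehat X\sim_i\widehat Y$, then $\widehat{X^*}=\widehat{Y^*}$.}

Indeed, $X^*$ is a function of $(t,x_{>i})$, and by Lemma~\ref{lem:process} this pair has the same law in both processes.

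\medskip\noindent
(3) \emph{If $X$ is $i$-correct and $\widehat X\in K_i$, then $c_i(\widehat{X^*})\le c_i(\widehat X)$, with equality only if $X=X^*$ a.s.}

We have $x_0(\eps)=x_i(\eps)$ a.s.
Each of the countably many subtrees $X.v$ has the law of $X$, so $x_0=x_i$ a.s.
By $i$-correctness if $i>0$, and by consistency if $i=0$, it follows that a.s.
\[
x_0=\dots=x_i=F_i(t;x_i,x_{>i}).
\]
Thus $x_i$ is a fixed point of $F_i(t;\cdot,x_{>i})$.
By the definition of $y$, a.s.\ $y\le x_i$ if $i$ is odd, and $y\ge x_i$ if $i$ is even.
Taking expected cardinalities at the root gives the inequality, and shows that equality forces $y(\eps)=x_i(\eps)$ a.s.
By Lemma~\ref{lem:basic}(a), the pair $(y(v),x_i(v))$ has the same law at every node $v$.
So in the case of equality $y=x_i$ a.s., and therefore $X=X^*$ a.s.

\medskip
Now let $\alpha$ belong to the right-hand side of the statement, and write $\alpha=\widehat X$ for an $i$-correct process $X$.
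By~(1) we may take $\beta=\widehat{X^*}$.
Then equality holds in~(3), so $X=X^*$ a.s.\ and $\alpha\in C_{i+1}$.

Conversely, let $\alpha=\widehat X$ for a process with $X=X^*$ a.s.
Then $\alpha\in K_i$ by~(1).
Take $\beta\in K_i$ with $\beta\sim_i\alpha$, and write $\beta=\widehat Y$ for an $i$-correct process $Y$.
By~(2) and~(3),
\[
c_i(\alpha)=c_i(\widehat{X^*})=c_i(\widehat{Y^*})\le c_i(\beta).\qedhere
\]
\end{proof}

\section{Tarski's first-order theory of reals}\label{sec:tarski}

We represent an algebraic number by a non-zero integer polynomial and a rational interval in which this number is the only root.
The first sentence of the next theorem suffices for Theorem~\ref{thm:main}; the second is used for the complexity bound.

\begin{theorem}[\cite{Tar51}; {\cite[Theorem~1.2]{Ren92}}]\label{thm:qe}
From a first-order formula over the ordered field $\R$ one can compute an equivalent quantifier-free formula.
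This takes time $(\ell D)^{m^{O(b)}}$ for a prenex formula of length $\ell$ with one free variable and $b\ge1$ quantifier blocks of at most $m\ge2$ variables each, whose atoms compare integer polynomials of degree at most $D$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t$ have the coin-flipping law.
By Lemmata~\ref{lem:basic} and~\ref{lem:meas}, the tuple $(t,F_d(t),\dots,F_d(t))$ is a $d$-correct process.
By Lemma~\ref{lem:process}, every $d$-correct process is a.s.\ of this form.
Hence $C_d$ has exactly one element $\alpha$, and Fact~\ref{fact:accept} gives
\[
\prob\big(t\in\lang(\CA)\big)=\sum_{r\,:\,q_I\in r_0}\alpha(r).
\]

Treat distributions as vectors of $|\CR|$ real variables.
Let $\varphi_0(\alpha)$ say that $\alpha$ is a probability distribution satisfying~\eqref{eq:stationary}, and put
\begin{align*}
\kappa_i(\alpha)&\eqdef\varphi_i(\alpha)\land\bigwedge_{r\,:\,r_0\ne r_i}\alpha(r)=0,\\
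\varphi_{i+1}(\alpha)&\eqdef\kappa_i(\alpha)\land\forall\beta.\ \big((\kappa_i(\beta)\land\beta\sim_i\alpha)\Rightarrow c_i(\alpha)\le c_i(\beta)\big),\\
\psi(u)&\eqdef\exists\alpha.\ \Big(\varphi_d(\alpha)\land u=\sum_{r\,:\,q_I\in r_0}\alpha(r)\Big).
\end{align*}
Here $\beta\sim_i\alpha$ is a conjunction of linear equations.
By Lemma~\ref{lem:process} and Proposition~\ref{prop:step}, the formula $\varphi_i$ defines $C_i$.
So the measure of $\lang(\CA)$ is the only real number satisfying $\psi$.

Eliminate the quantifiers from $\psi$, obtaining a Boolean combination of sign conditions on integer polynomials in $u$.
The measure is a root of one of the non-zero polynomials, since otherwise $\psi$ would hold in a neighbourhood of it.
Thus it is algebraic, and we find it by isolating the roots and testing each of them.
\end{proof}

\begin{remark}
The proof applies to alternating automata too.
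There, $q\in F_0(t;x)(v)$ means that the transition formula for $q$ and $t(v)$ is true when each atom ``send $p$ in direction $e$'' is read as $p\in x_{\Omega(p)}(ve)$.
Fact~\ref{fact:accept} remains valid~\cite{AN01}.
Beyond it, we used only that $F_0$ is monotone and that its value at $v$ is a fixed function of $t(v)$, $x(v\dL)$, and $x(v\dR)$.
The rule $\Delta$ is again read off from~\eqref{eq:consistent}.
\end{remark}

\subsection{Complexity}

After renumbering the priorities we may assume that $d\le|Q|+1$.
Let $N=|\CR|=2^{d|Q|}$.
The formula $\varphi_{i+1}$ contains two copies of $\varphi_i$ and one new quantifier block.
By induction, $\varphi_i$ has a prenex form with $(2^i-1)N$ bound variables in at most $i$ blocks, the first of them universal.
Hence $\psi$ has a prenex form with $2^dN$ bound variables in at most $d+1$ blocks.
Its length is polynomial in $2^dN$ and in the size of $\CA$, and its atoms have degree at most $2$.

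Since $(2^dN)^{O(d)}=2^{O(d^2|Q|)}$, Theorem~\ref{thm:qe} eliminates the quantifiers in time doubly exponential in the size of $\CA$.
Isolating roots of univariate polynomials, determining signs at these roots, and comparing algebraic numbers all take polynomial time.
This proves the bounds announced in the introduction.

\section{Stochastic branching processes}\label{sec:branching}

A \emph{branching process} has a finite set $S$ of types, an initial type $s_I$, and for each type $s$ a rational distribution $\theta_s$ on a finite set $\Theta$ of rules $(a,s_1,\dots,s_m)$, where $a$ is a letter of arity~$m$.
It generates a ranked tree from a root of type $s_I$.
Each node of type $s$ independently draws a rule from $\theta_s$, which gives its letter and the types of its children.
Automata on ranked trees have transitions of the form $(q,a,q_1,\dots,q_m)$.

\begin{proof}[Proof of Corollary~\ref{cor:branching}]
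Our proof of Theorem~\ref{thm:main} works equally for $k$-ary trees whose letters are independent with any common rational distribution.
A process then has $k$ independent subtrees, and~\eqref{eq:stationary} becomes a system of degree $k$ weighted by the probabilities of the letters.
We reduce to this case by a product construction, in the spirit of~\cite{NPS20,NPS23}.

Let $k\ge1$ bound the arities.
Take as letters the functions $g\colon S\to\Theta$, with probabilities $\prod_s\theta_s(g(s))$.
Decode a $k$-ary tree of such letters from the root down, using the rule $g(s)$ at a node of type $s$ with letter $g$ and discarding surplus children.
The type of a node depends only on the letters of its proper ancestors, so the decoded tree has the law given by the branching process.

Define an automaton $\CB$ with states $(q,s)\in Q\times S$ of priority $\Omega(q)$, initial state $(q_I,s_I)$, and an extra state that accepts every tree.
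In state $(q,s)$, on a letter $g$ with $g(s)=(a,s_1,\dots,s_m)$, it chooses a transition $(q,a,q_1,\dots,q_m)$ of $\CA$.
It sends $(q_j,s_j)$ to the $j$-th child for $j\le m$, and the extra state to the other children.
Then $\lang(\CB)$ is the preimage of $\lang(\CA)$ under decoding.
Decoding is continuous, so approximating $\lang(\CB)$ and its complement from within by compact sets shows that $\lang(\CA)$ is measurable, with the same measure as $\lang(\CB)$.

The automaton $\CB$ has polynomially many states, and the formula $\psi$ still has exponential length, so the time remains doubly exponential.
\end{proof}

\section{Conclusions}

The measure of a regular set of trees is determined by the quadratic system~\eqref{eq:stationary} and one round of optimisation for each priority.
The proof rests on realising every solution of the system by a random labelling, including the solutions that do not come from any property of trees.
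The number of quantifier alternations in the resulting formula grows with the number of priorities.
We do not know whether a formula of exponential size with a bounded number of alternations would suffice.

\end{document}
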